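\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The density of harmonic maps]{The density of harmonic maps among almost contact and almost Hermitian structures}
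\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An almost contact metric or almost Hermitian structure is a section of a twistor bundle and, for a given metric, asking this section to be a harmonic map is an overdetermined problem. We prove that, on any closed manifold of dimension five or at least seven, every such structure is a uniform limit of smooth structures which are harmonic maps. In these dimensions, the harmonicity enjoyed by nearly cosymplectic and nearly-K\"ahler structures can therefore be achieved in every homotopy class.
\end{abstract}

\maketitle

\section{Introduction}

The founding question of the theory of harmonic maps is whether a homotopy class has a harmonic representative. It takes an unusual form for geometric structures, since the target is then built from the metric of the domain and the map has to remain a section.

Let $M$ be a manifold of dimension $d$. An almost contact metric structure $(\theta,\xi,\eta,g)$, when $d=2n+1$, and an almost Hermitian structure $(J,g)$, when $d=2n$, are both reductions to $U(n)$ of the orthonormal frame bundle $SO(M)$, hence sections $\sigma$ of the twistor bundle $SO(M)/U(n)$. This bundle has a Sasaki-type metric, obtained from $g$, its Levi-Civita connection and the normal metric of the fibre. If $T$ is the intrinsic torsion, $R$ the curvature and $\{E_a\}$ an orthonormal frame, then $\sigma$ is a harmonic \emph{section} when
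\begin{equation}\label{hse}
\dv T=0,
\end{equation}
and a harmonic \emph{map} when, moreover,
\begin{equation}\label{hme}
\la T_{E_a},R(E_a,X)\ra=0,\quad \forall X\in TM .
\end{equation}
These equations express the vanishing of the vertical and horizontal parts of the tension field~\cite{W2,GM1,GM2}.

For a fixed metric, \eqref{hse} is already a determined elliptic system, and it is the object of the harmonic flow of geometric structures~\cite{LS,FL}. Equation~\eqref{hme} adds $d$ conditions, and solutions of the full system have come from special geometry. Wood showed that nearly-K\"ahler structures are harmonic maps~\cite{W1,W2} and, after the work of Vergara-Diaz and Wood~\cite{VW}, Loubeau and Vergara-Diaz proved the same for nearly cosymplectic structures~\cite{LV}. Other torsion classes are treated, under curvature conditions, in~\cite{GM1,GM2,MC}. Such examples are scarce: a nearly cosymplectic manifold carries a unit Killing field and, above dimension five, is locally a product~\cite{DDY}. For ordinary maps, Eells and Ferreira~\cite{EF} render any homotopy class harmonic by changing the metric of the domain, but their target is fixed and their maps need not be sections. To our knowledge, no general existence result is available for \eqref{hse} and \eqref{hme} together.

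This article shows that the harmonic map equations place no restriction on the manifold or on the homotopy class.

\begin{theorem}\label{main}
Let $M$ be a closed manifold of dimension $d=5$ or $d\geq 7$. Every almost contact metric structure ($d$ odd) and every almost Hermitian structure ($d$ even) on $M$ is a $C^0$-limit of $C^\infty$ structures of the same kind which are harmonic maps.
\end{theorem}

The metric is approximated along with the other tensors, and each structure is harmonic for its own metric. Since nearby structures are homotopic, we obtain:

\begin{corollary}
In these dimensions, every homotopy class of almost contact or almost complex structures on a closed manifold contains a structure which is a harmonic map for a compatible metric. In particular, a closed oriented five-manifold carries such a structure if and only if its integral Stiefel--Whitney class $W_3$ vanishes.
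\end{corollary}

The last condition is J.~Gray's criterion for the existence of an almost contact structure~\cite{Gy}. Our construction does not cover the dimensions $3$, $4$ and $6$.

Once the metric is an unknown, the system becomes underdetermined, though not elliptic, and its linearization admits rapidly oscillating solutions. Their quadratic self-interaction can be used to cancel errors. We compute it in Section~\ref{waves} and show in Section~\ref{cone} that it is non-degenerate for suitable types of torsion. Section~\ref{exact} turns approximate solutions into smooth exact ones, and Section~\ref{construction} builds approximate solutions with torsion of the required type. The method is convex integration, in the tradition of Nash and Gromov~\cite{N,Gr}. We borrow the use of an error in divergence form from~\cite{DS}, the absorption of errors into the amplitudes from K\"all\'en~\cite{K}, and a general position argument from Donaldson~\cite{D}. Iterated correctors also appear in recent work on isometric immersions, see for example~\cite{CHIL}.

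To treat both parities at once, we write $\theta$ for $J$ when convenient. We put $\cF=\xi^\perp$ if $d$ is odd and $\cF=TM$ if $d$ is even, and denote by $\cA$ the bundle of symmetric endomorphisms with values in $\cF$ which anti-commute with $\theta$. It has real rank $n(n+1)$ and the complex structure $A\mapsto\theta A$. Repeated frame indices are summed and
$$(a\wedge b)X=\la a,X\ra b-\la b,X\ra a,\qquad \la\psi,a\wedge b\ra=\la\psi a,b\ra\quad(\psi\in\mathfrak{so}(TM)).$$
Finally, $\m$ is the orthogonal complement of $\mathfrak u(n)$ in $\mathfrak{so}(TM)$. Thus $\xi\wedge a\in\m$ and $(a\wedge b)_\m=\frac12(a\wedge b-\theta a\wedge\theta b)$, for $a,b\in\cF$.

\section{Harmonic map equations and plane waves}\label{waves}

We first put the equations in divergence form, with an automorphism of $TM$ as the unknown, and then compute the effect of a plane wave up to second order.

Fix the structure to be approximated and a connection $\nabla$, possibly with torsion, which preserves it. Its metric $g$ is used for all identifications of tensors. Pulling the structure back by an automorphism $u$ of $TM$ gives a structure $\sigma_u$, with metric $g_u=g(u\cdot,u\cdot)$ and orthonormal frame $E_a=u^{-1}e_a$, where $\{e_a\}$ is $g$-orthonormal. For a scale $\eps\in(0,1]$, let $D=\eps\nabla$, let $\Div$ be the corresponding divergence, and define $\Gamma$ and $\omega$ from the Levi-Civita connection of $g_u$ by
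$$\eps\nabla^{g_u}=D+\Gamma,\qquad u\circ\eps\nabla^{g_u}\circ u^{-1}=D+\omega .$$
By the Koszul formula, both are linear in $(\eps,Du)$, with coefficients depending smoothly on $u$. Put
\begin{gather*}
\omega_a=\omega(E_a)\in\mathfrak{so}(TM),\qquad T_a=(\omega_a)_\m,\qquad
S=\big(\la T_a,T_b\ra-\tfrac12|T|^2\delta_{ab}\big)E_a\otimes E_b,\\
\gamma(X)=\tr(Y\mapsto\Gamma_YX),\qquad \Gamma\cdot(X\otimes Y)=\gamma(X)Y+\Gamma_XY .
\end{gather*}
Up to a constant factor, the $T_a$ are the components of the intrinsic torsion of $\sigma_u$.

Let $V=\m\oplus TM$ and $G=\Sym^2TM\subset TM\otimes V$. For sections $\Sigma$ of $TM\otimes V$ and $f$ of $V$, write $\cL(\Sigma,f)=\Div\Sigma+f$.

\begin{lemma}\label{form}
Let $ju=(\eps,u,Du)$ and define $\Phi(ju)=(P,Q)$ by
$$P=(E_a\otimes T_a,\ S),\qquad Q=\big(\gamma(E_a)T_a+[\omega_a,T_a],\ \Gamma\cdot S\big).$$
Then $\sigma_u$ is a harmonic map if and only if $\cN(u):=\cL\Phi(ju)$ vanishes.
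\end{lemma}

\begin{proof}
Note that $[\omega_a,T_a]=[\omega_a-T_a,T_a]$ lies in $\m$. The two components of $\cN(u)$ are $\eps$ times the Levi-Civita divergences of $T$ and $S$, so the first one gives~\eqref{hse}. The stress-energy tensor of $\sigma_u$ is a non-zero constant multiple of $S$ plus a constant multiple of $g_u$, and its divergence is $-\la\tau(\sigma_u),d\sigma_u\ra$, where $\tau(\sigma_u)$ is the tension field~\cite{BE}. Under~\eqref{hse} the tension field is horizontal and, $\sigma_u$ being a section, it vanishes exactly when this one-form does.
\end{proof}

We regard $\Phi$ as a smooth function of the jet $z=(\eps,u,p)$, allowing $\eps=0$, and record that
\begin{equation}\label{affine}
\text{the component of $P$ orthogonal to $G$ is affine in $p$.}
\end{equation}
Elements of $G\oplus V$ will be called \emph{defects}.

\begin{definition}
For a covector $k$ and an endomorphism $b$, let $z_t=(\eps,u,p+t\,k\otimes b)$. The \emph{symbol} is $\Lambda_z(k)b=\frac{d}{dt}\big|_{t=0}\,k\lrcorner P(z_t)\in V$. The pair $(k,b)$ is a \emph{wave} at $z$ if $\Lambda_z(k)$ is onto and $\Lambda_z(k)b=0$. Its \emph{mean} $m_z(k,b)$ is the coefficient of $t^2$ in $\Phi(z_t)$, which is a defect by~\eqref{affine}. We denote by $\cC$ the set of pairs $(z,r)$ such that the defect $r$ is interior to the convex cone generated by the means at $z$.
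\end{definition}

Equivalently, $r$ is a combination, with positive coefficients, of finitely many means which span $G\oplus V$. As the kernel of a surjective map varies smoothly, a wave extends smoothly to all nearby $(z,k)$. Hence $\cC$ is open.

Now take $z=(0,\Id,p)$, with torsion $T$. For a unit vector $k$ put $v=v(k)=T_kk$ and $H_k=\{k,v\}^\perp$ and, for $\psi\in\m$, define symmetric forms on $k^\perp$ by
\begin{gather*}
B_k(y,y)=\la T_yk,y\ra,\qquad \Pi_k(y,y)=|(k\wedge y)_\m|^2,\\
C_{\psi,k}(y,y)=\la\psi,[k\wedge y,(k\wedge y)_\m]\ra=\tfrac12\tfrac{d}{dt}\big|_{t=0}\big|(e^{t\psi}k\wedge e^{t\psi}y)_\m\big|^2 .
\end{gather*}
We call $k$ \emph{regular} if $v\neq0$ and $B_k\neq0$ on $H_k$. In this case, an endomorphism $h\in\Sym^2H_k$, extended by zero, is \emph{admissible} if $\tr(hB_k)=0$. As $d\neq2$, the defects are parametrized by the isomorphism
$$\iota_z(K,f,f')=\big(\widehat K,\ (f,\ f'+\Gamma\cdot\widehat K)\big),\qquad \widehat K=K-\tfrac12(\tr K)g,$$
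where $K\in\Sym^2TM$, $f\in\m$ and $f'\in TM$.

\begin{lemma}\label{mean}
If $k$ is regular and $h$ admissible, then $(k,h)$ is a wave at $z$. The linear form $\iota_z(K,f,f')\mapsto\tr(XK)+\la\psi,f\ra-\frac12\la Y,f'\ra$ takes on its mean the value
\begin{equation}\label{q}
q_k(h)=\tr(Xh\Pi_kh)+\tr\big(h^2(C_{\psi,k}+\la Y,k\ra B_k)\big).
\end{equation}
\end{lemma}

\begin{proof}
At $\eps=0$ and $u=\Id$, we have $\Gamma=p+\omega$, and $\omega$ is determined by the symmetry of $\Gamma$. If $p$ is increased by $k\otimes w$, with $w\in\m$, then $\omega$ is increased by $-k\otimes w$ and the $\m$-component of $\Lambda_z(k)w$ is $-w$. If $p$ is increased by $k\otimes h$, with $h\in\Sym^2k^\perp$, the increments are
$$\dot\omega_a=k\wedge he_a,\qquad \dot T_a=(k\wedge he_a)_\m,\qquad
\dot\Gamma_{y}y'=\la k,y\ra hy'+\la k,y'\ra hy-\la hy,y'\ra k .$$
So $\dot T_k=0$, $\dot\gamma=(\tr h)k$ and $\la T,\dot T\ra=\tr(hB_k)$, while the linear increment $\dot S$ of $S$ satisfies
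$$\Lambda_z(k)h=(0,\dot Sk)=\big(0,\ hv-\tr(hB_k)k\big).$$
For regular $k$, the symbol is therefore onto and annihilates the admissible $h$.

For such an $h$, the coefficient of $t^2$ in $S$ is $\widehat K$, with $K=h\Pi_kh$. In the first component of $Q$, it is $[\dot\omega_a,\dot T_a]$, since $\dot T_k=0$. In the second, it is $\Gamma\cdot\widehat K+\dot\Gamma\cdot\dot S$ and, since $\dot Sk=0$ and $\la T,\dot T\ra=0$,
$$\dot\Gamma\cdot\dot S=-\tr(h\dot S)k=-2\tr(h^2B_k)k .$$
The mean is thus $\iota_z\big(h\Pi_kh,[\dot\omega_a,\dot T_a],-2\tr(h^2B_k)k\big)$, which gives~\eqref{q}.
\end{proof}

\section{The cone of means}\label{cone}

This section is pointwise linear algebra. We exhibit elements of $\cC$ by duality, showing that a linear form $(X,\psi,Y)$ is severely constrained by the vanishing, or the sign, of~\eqref{q}.

Recall that, for $W\in\cA$, there is an orthonormal basis $\{F_i,\theta F_i\}_{i=1,\dots,n}$ of $\cF$ with $WF_i=\alpha_iF_i$ and $\alpha_1\geq\dots\geq\alpha_n\geq0$.

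\begin{proposition}\label{contact}
Let $d=2n+1\geq5$ and $W\in\cA$ be non-zero. Then the means at $z(W)=(0,\Id,\eta\otimes\theta W)$ span $G\oplus V$.
\end{proposition}

\begin{proof}
Put $A=\theta W$, so that $T_y=\xi\wedge Ay$, and abbreviate $\eta(y)$ to $y_0$. We have
\begin{gather*}
v=k_0Ak-\la Ak,k\ra\xi,\qquad B_k(y,y)=k_0\la Ay,y\ra-y_0\la Ak,y\ra,\\
\Pi_k(y,y)=\tfrac12\big((1+k_0^2)|y|^2+y_0^2-\la\theta k,y\ra^2\big).
\end{gather*}
If $k_0\neq0$ and $\la Ak,k\ra\neq0$, then $H_k$ is complementary to the plane of $k$ and $\xi$ and, on $H_k$,
$$B_k=k_0A^k,\qquad A^k(y,y)=\la Ay,y\ra-\frac{\la Ak,y\ra^2}{\la Ak,k\ra}.$$
The form $A^k$ has this plane in its kernel and is non-zero, because $A$ has rank at least two. Hence all such $k$ are regular.

Suppose that $q_k(h)=0$ for all regular $k$ and admissible $h$. We must show that $X$, $\psi$ and $Y$ vanish. Write $\psi=\psi_0+\zeta\wedge\xi$, with $\psi_0\xi=0$ and $\zeta\in\cF$. For $k\in\cF$ and $j=\theta k$, differentiation of $\Pi_k$ gives
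$$C_{\psi,k}(y,y)=-\la j,y\ra\la\theta\psi_0k,y\ra+\tfrac12y_0\big\la\zeta+\la\zeta,j\ra j,y\big\ra .$$

First, take a unit $k\in\cF$ with $\la Ak,k\ra\neq0$, and approach it by the regular directions $\cos t\,k+\sin t\,\xi$. In the limit, $q_k(h)=0$ whenever $\tr(hA^k)=0$ and
$$h=s\,j\otimes j+j\otimes y+y\otimes j+h',\qquad y\in H',\quad h'\in\Sym^2H',\quad H'=\{\xi,k,j\}^\perp .$$
Since $A^k(j,j)=-\la Ak,k\ra-\la Ak,j\ra^2/\la Ak,k\ra\neq0$, the variables $y$ and $h'$ are free and $s$ is a linear function of them. For $y=0$, we obtain $\tr(Xh'^2)=0$, so the form $X$ vanishes on $H'$. Varying $k$, it vanishes on $\cF$. With $w=\theta\psi_0k\in H'$, there remains
$$s\la y,w\ra+\la y,h'w\ra=0 .$$
The part bilinear in $(y,h')$ says that $h'w\in\R w$ for every $h'$. As $\dim H'\geq2$, we get $w=0$, and so $\psi_0=0$.

We can now write $X(y,y)=y_0\la x,y\ra$, for some vector $x$. Take a unit $k\in\cF$ such that
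\begin{equation}\label{null}
\la Ak,k\ra=0\quad\text{and}\quad Ak\notin\R j .
\end{equation}
Approach it by the regular directions of $k+t(a\xi+bAk)$, with $ab\neq0$. Along them, $v/t$ tends to $aAk-2b|Ak|^2\xi$, so the spaces $H_k$ tend to $\R e\oplus H''$. Here $H''=\{\xi,k,Ak\}^\perp$ and $e$ can be any unit vector in the plane of $\xi$ and $Ak$ which is parallel to neither. On this limit space, $B_k$ is a non-zero multiple of $e\otimes e$. Therefore
$$q_k(h)=\Pi_k(h\xi,hx)+\la h\xi,hc\ra,\qquad c=\tfrac12\big(\zeta+\la\zeta,j\ra j\big)-\la Y,k\ra Ak,$$
vanishes for all $h=e\otimes y+y\otimes e+h'$, with $y\in H''$ and $h'\in\Sym^2H''$. Note that $h\xi=e_0y$.

Let $x''$ and $c''$ be the projections of $x$ and $c$ on $H''$, and $\Pi''$ the endomorphism of $H''$ defined by $\Pi_k$. By~\eqref{null}, $j$ has a non-zero projection on $H''$ and, as $\dim H''\geq2$, $\Pi''$ is not scalar. The part of $q_k(h)$ bilinear in $(y,h')$ gives $\Pi''h'x''+h'c''=0$. Choosing $h'=y'\otimes y'$, with $y'$ not an eigenvector of $\Pi''$, we find $x''=c''=0$. The remaining part is $\la x,e\ra\Pi''+\la c,e\ra\Id=0$, so both coefficients vanish. Varying $e$, we conclude that $x$ and $c$ belong to $\R k$.

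Let $L$ be the span of $F_1,\theta F_2,\dots,\theta F_n$. Both $A$ and $\theta$ exchange $L$ and its orthogonal complement $\theta L$ in $\cF$. Since $\alpha_1\neq-\alpha_2$, condition~\eqref{null} holds for generic $k$ in $L$ or in $\theta L$. Hence $x=0$. For generic $k\in L$, the $L$-component of $\zeta$ is that of $2c$, so is parallel to $k$ and must vanish, and the same holds for $\theta L$. Thus $\zeta=0$, and then $\la Y,k\ra=0$ on $L$ and $\theta L$.

We are left with $Y=Y_0\xi$ and $q_k(h)=Y_0k_0\tr(h^2B_k)$. For regular $k$, the quadratic form $\tr(h^2B_k)$ on $\Sym^2H_k$ is diagonal, with coefficients $\beta_i$ and $\beta_i+\beta_l$ ($i<l$), where the $\beta_i$ are the eigenvalues of $B_k$ on $H_k$. If $\beta_1\neq0$, then $\beta_l$ and $\beta_1+\beta_l$ cannot both vanish, so its rank is at least $\dim H_k\geq3$. It cannot vanish on a hyperplane, and $Y_0=0$.
\end{proof}

Symmetry now singles out defects without divergence.

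\begin{corollary}\label{selection}
There is a smooth $U(n)$-equivariant map $r_*=(\Sigma_*,f_*)$ on $\cA\setminus0$ such that $(z(W),r_*(W))\in\cC$ and
$$f_*(W)=0,\qquad \tfrac{d}{ds}\big|_{s=0}\ \eta\lrcorner\Sigma_*(e^{s\theta}W)=0 .$$
\end{corollary}

\begin{proof}
Consider the compact group of linear isometries which send $(\theta,\xi)$ to $\pm(\theta,\xi)$. It preserves $\m$, so $\Phi$ is equivariant at $\eps=0$, and so is $W\mapsto z(W)$. The fibres of the open set $\cC$ over the $z(W)$ are convex and, by Proposition~\ref{contact}, non-empty. A partition of unity and an average over the group produce an equivariant $r_*$.

The two displayed quantities are then equivariant maps into $V$, and their values are fixed by the stabilizer of $W$. This stabilizer contains the changes of sign of each complex line $\C F_i$, and the map which fixes the $F_i$ and reverses the $\theta F_i$ and $\xi$. It fixes no non-zero vector of $V$.
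\end{proof}

In even dimensions, the metric itself provides a suitable defect.

\begin{proposition}\label{hermitian}
Let $d=2n\geq6$ and $z=(0,\Id,p)$. If $T_{Jy}=-JT_y$ for all $y$, and $v$ is not identically zero, then $(z,\iota_z(g,0,0))\in\cC$.
\end{proposition}

\begin{proof}
Identify $J$ with $i$ and put $j=Jk$. The vectors $\psi k$ and $v(k)=T_kk$ are orthogonal to $k$ and $j$, and are anti-holomorphic polynomials in $k$, of degrees one and two. We have
$$\Pi_k(y,y)=\tfrac12\big(|y|^2-\la j,y\ra^2\big),\quad C_{\psi,k}(y,y)=-\la j,y\ra\la J\psi k,y\ra,\quad B_k(j,y)=-\tfrac12\la Jv,y\ra .$$
In particular, $k$ is regular as soon as $v\neq0$.

We claim that $B_k\neq0$ on $H'=\{k,j,v\}^\perp$, for a dense set of $k$. By analyticity, the unitary pairs $(k,y)$ for which $v(y)$ is not orthogonal to $\C k$ are dense. For such a pair, adjust the phase of $y$ so that $y\perp v(k)$, and put $k'=e^{i\alpha}k$ and $y'=e^{-2i\alpha}y$. Then $y'\perp v(k')$ and
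$$B_{k'}(y',y')=-\la v(y'),k'\ra=-\la e^{3i\alpha}v(y),k\ra$$
vanishes for only finitely many angles $\alpha$. This proves the claim.

Suppose that $q_k(h)\geq0$ for all regular $k$ and admissible $h$. The tensor $j\otimes j$ is admissible and
$$q_k(h+t\,j\otimes j)=q_k(h)-t\big\la J(\psi k+\la Y,k\ra v),hj\big\ra ,$$
so the coefficient of $t$ vanishes. For $k$ as in the claim, $hj$ can be any vector of $H'$, and therefore $\psi k+\la Y,k\ra v\in\R Jv$. By continuity, this holds whenever $v\neq0$. Applying it to $k$ and $Jk$, we obtain the polynomial identity
$$|k|^2\psi k=\ell(k)v(k),\qquad \ell(k)=-\la Y,k\ra+i\la Y,Jk\ra ,$$
where $\ell$ is complex linear. Its holomorphic derivative along a non-zero vector of $\ker\ell$ shows that $\psi=0$, and then $Y=0$.

Finally, for $y\neq0$ orthogonal to $k,j,v$ and $Jv$, the tensor $h=j\otimes y+y\otimes j$ is admissible and $q_k(h)=\frac12|y|^2X(j,j)$. Hence $X\geq0$. Every non-zero linear form which is non-negative on the means is thus positive on $\iota_z(g,0,0)$, and the separation theorem concludes.
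\end{proof}

\section{From approximate to exact solutions}\label{exact}

We now show that a small defect can be removed when it lies in $\cC$. The essential point is that smallness is only required in $C^0$, with a threshold independent of $\eps$ and of the higher derivatives.

\begin{proposition}\label{solve}
For any compact set $\mathcal K\subset\cC$, there exists $\delta_0>0$ with the following property. If $\eps>0$, $0<\delta\leq\delta_0$, and $u$ and $r$ are smooth sections such that $(ju,r)$ takes its values in $\mathcal K$ and
\begin{equation}\label{sub}
\cN(u)+\delta\cL r=0,
\end{equation}
then there is a smooth $u'$ with $\cN(u')=0$ and $|u'-u|\leq2\delta^{1/8}$.
\end{proposition}

Fix compact neighbourhoods $\mathcal K_1$ of $\mathcal K$ and $\mathcal K_2$ of $\mathcal K_1$ in $\cC$. Near any point of $\cC$, we can write $r$ as a combination, with smooth positive coefficients, of means of smooth families of waves, whose covectors are differentials of functions on $M$. Since $m_z(k,b)$ is quadratic in $k\otimes b$, a partition of unity by squares gives finitely many functions $\varphi_l$ on $M$ and smooth maps $b_l(z,r)$, with compact support in $\cC$, such that $(d\varphi_l,b_l)$ is a wave on the support of $b_l$ and
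\begin{equation}\label{decomp}
r=2\sum_lm_z\big(d\varphi_l,b_l(z,r)\big)\quad\text{on }\mathcal K_2 .
\end{equation}
Replace $(\varphi_l,b_l)$ by $(t^l\varphi_l,t^{-l}b_l)$, with $t$ large. Then $\Lambda_z(d\varphi_l\pm d\varphi_{l'})$ is also onto on the support of $b_l$, for $l'<l$.

Proposition~\ref{solve} follows from repeated use of the next lemma.

\begin{lemma}\label{stage}
For each integer $N\geq100$, there is $\delta(N)\in(0,1)$ with the following property. Suppose that \eqref{sub} holds with $0<\delta\leq\delta(N)$, that $(ju,r)$ takes its values in $\mathcal K_1$ and that, for some $\mu\geq1$,
$$|D^i(ju,r)|\leq\mu^i,\qquad 1\leq i\leq20N .$$
Put $\delta_+=\delta^{5/4}$ and $\mu_+=\mu(\mu/\delta)^{3/N}$. Then there are smooth $u_+$ and $r_+$ such that $\cN(u_+)+\delta_+\cL r_+=0$ and
$$|(ju_+,r_+)-(ju,r)|\leq\delta^{1/8},\qquad |D^i(ju_+,r_+)|\leq\mu_+^i,\quad 1\leq i\leq20(N+1).$$
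\end{lemma}

\begin{proof}
Let $\rho=(\delta/\mu)^{1/N}$, $\nu=\mu/\rho$ and $\lambda=\nu/\rho$, so that
$$\mu_+=\lambda/\rho,\qquad \rho\leq\delta^{1/N},\qquad \lambda\rho^{4N}\leq\delta^2 .$$
We write $c=O_\nu(a)$ when $|D^ic|\leq C_ia\nu^i$ for all $i\geq0$, with constants which may depend on $N$, but not on $\eps,\delta,\mu,u$ or $r$. The meaning of $O_\lambda(a)$ is similar.

\emph{Smoothing.} On a closed manifold, there are smoothing operators $\mathsf S_t$, $t\geq1$, such that $Ct^{i-m}\|c\|_{C^m}$ bounds $\|\mathsf S_tc\|_{C^i}$ for $i\geq m$, and $\|c-\mathsf S_tc\|_{C^i}$ for $i\leq m$. We also have the interpolation inequality $\|c\|^2_{C^i}\leq C\|c\|_{C^0}\|c\|_{C^{2i}}$, see~\cite[Appendix]{H}. Smoothing $u$ and $r$ with $t=\nu/\eps$ gives $(j\bar u,\bar r)=O_\nu(1)$ and
$$|D^i(j\bar u-ju,\bar r-r)|\leq C\nu^i\rho^{20N},\qquad i=0,1 .$$
Thus $\cN(\bar u)+\delta\cL\bar r$ is $O_\nu(\nu)$ and is bounded by $C\nu\rho^{20N}$. By interpolation,
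\begin{equation}\label{smooth}
\cN(\bar u)+\delta\cL\bar r=O_\nu(\nu\rho^{10N})=O_\nu(\delta^2).
\end{equation}

\emph{The linearized equation.} Let $\cN'$ be the linearization of $\cN$ at $\bar u$. For $\varphi$ among $\pm\varphi_l$, $\pm2\varphi_l$ and $\pm\varphi_l\pm\varphi_{l'}$ ($l\neq l'$), put $e_\varphi=\exp(i\lambda\varphi/\eps)$ and $\Lambda=\Lambda_{j\bar u}(d\varphi)$. By the Leibniz rule,
$$\cN'(e_\varphi c)=-\lambda^2e_\varphi(\Lambda+\rho\mathcal R)c,$$
where the linear differential operator $\mathcal R$ preserves each class $O_\nu(a)$. Suppose that, on the support of $c=O_\nu(a)$, the jet $j\bar u$ lies in a fixed compact set where $\Lambda$ is onto. With the right inverse $\Lambda^{-1}=\Lambda^*(\Lambda\Lambda^*)^{-1}$, the section $c^\sharp=\Lambda^{-1}\sum_{m<4N}(-\rho\mathcal R\Lambda^{-1})^mc$ is $O_\nu(a)$, vanishes outside the support of $c$, and satisfies
\begin{equation}\label{inverse}
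(\Lambda+\rho\mathcal R)c^\sharp=c+O_\nu(a\rho^{4N}).
\end{equation}

\emph{The principal waves.} Let $s=O_\nu(1)$ be a defect with $(j\bar u,s)\in\mathcal K_2$, to be chosen below. Put $\delta'=\delta-\delta_+$, $b_l=b_l(j\bar u,s)$ and
$$w_1=2\sqrt{\delta'}\,\lambda^{-1}\re\sum_le_{\varphi_l}\big(b_l-\rho(\mathcal Rb_l)^\sharp\big).$$
Since $\Lambda b_l=0$, Equation~\eqref{inverse} gives $\cN'w_1=O_\lambda(\delta^2)$. Moreover
$$(w_1,Dw_1)=2\sqrt{\delta'}\,\re\sum_le_{\varphi_l}\big((0,i\,d\varphi_l\otimes b_l)+O_\nu(\rho)\big).$$
Let $\Phi_2$ be the quadratic term of the Taylor expansion of $\Phi$ at $j\bar u$. By~\eqref{decomp}, the terms of $\Phi_2(w_1,Dw_1)$ in which $e_{\varphi_l}$ meets its conjugate add up to $\delta'(s+O_\nu(\rho))$. By~\eqref{affine}, their flux component orthogonal to $G$ always contains an undifferentiated factor of $w_1$. It is therefore $O_\nu(\delta'/\lambda)$, and its divergence is a section of $V$ of class $O_\nu(\delta'\rho)$. Hence
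$$\cL\Phi_2(w_1,Dw_1)=\delta'\cL\big(s+\rho\Psi(s)\big)+\sum_\varphi e_\varphi c_\varphi ,$$
where $\Psi(s)=O_\nu(1)$ is a defect, $c_\varphi=O_\nu(\delta\lambda)$, and $\varphi$ runs over $\pm2\varphi_l$ and $\pm\varphi_l\pm\varphi_{l'}$ ($l\neq l'$).

\emph{The quadratic terms.} The defect $\Psi(s)$ is a bilinear differential expression in the $b_l(j\bar u,s)$, so the same estimates give $\Psi(s)-\Psi(\tilde s)=O_\nu(a)$ when $s-\tilde s=O_\nu(a)$. Starting from $\bar r$, iterate $4N$ times the map $s\mapsto\bar r-\rho\Psi(s)$. The iterates are $\bar r+O_\nu(\rho)$, so $(j\bar u,s)$ stays in $\mathcal K_2$ if $\delta(N)$ is small, and the last one satisfies
$$s+\rho\Psi(s)=\bar r+O_\nu(\rho^{4N}).$$
We fix this $s$. By the choice of the phases, \eqref{inverse} applies to each $c_\varphi$, and $w_2=\lambda^{-2}\re\sum e_\varphi c_\varphi^\sharp$ is $O_\lambda(\delta/\lambda)$. With $w=w_1+w_2$, we obtain
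\begin{equation}\label{quad}
\cN'w+\cL\Phi_2(w_1,Dw_1)=\delta'\cL\bar r+O_\lambda(\delta^2).
\end{equation}

\emph{The remainder.} Let $u_+=\bar u+w$. The terms of $\Phi(ju_+)$ not yet accounted for are $\Phi_2(w,Dw)-\Phi_2(w_1,Dw_1)$ and the Taylor remainder of order three. They are $O_\lambda(\delta^{3/2})$. By~\eqref{affine}, their flux component orthogonal to $G$ contains an undifferentiated factor $w_1$ or $w_2$, so it is $O_\lambda(\delta^{3/2}/\lambda)$ and its divergence is $O_\lambda(\delta^{3/2})$. Adding \eqref{smooth} and \eqref{quad}, we find a defect $e=O_\lambda(\delta^{3/2})$ such that
$$\cN(u_+)=-\delta_+\cL\bar r+\cL e .$$
Put $r_+=\bar r-e/\delta_+$. Then $(ju_+,r_+)$ differs from $(ju,r)$ by at most $C\delta^{1/4}$ and
$$|D^i(ju_+,r_+)|\leq C_i\lambda^i=C_i\rho^i\mu_+^i .$$
The required bounds follow when $\delta(N)$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{solve}]
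Start from $u_1=u$, $r_1=r$, $\delta_1=\delta$ and $N_1=100$, with $\mu_1$ large enough to bound the derivatives, and apply Lemma~\ref{stage} repeatedly. Take $N_{m+1}=N_m+1$ if $\delta_{m+1}\leq\delta(N_m+1)$, and $N_{m+1}=N_m$ otherwise. If $\delta_0$ is small, then $\sum\delta_m^{1/8}\leq2\delta^{1/8}$ and all the $(ju_m,r_m)$ stay in $\mathcal K_1$.

As $\delta_m\to0$, we have $N_m\to\infty$. The ratios $x_m=\log\mu_m/\log(1/\delta_m)$ satisfy
$$x_{m+1}=\tfrac45\Big(x_m+\frac{3(x_m+1)}{N_m}\Big)\leq\tfrac9{10}x_m+\frac3{N_m},$$
so they tend to zero. For fixed $i$ and large $m$, interpolation gives
$$\|u_{m+1}-u_m\|_{C^i}\leq C(i,\eps)\,\delta_m^{1/16}\mu_{m+1}^i,$$
which is therefore summable. So $u_m$ converges in $C^\infty$ to a section $u'$ and, since $|\cN(u_m)|\leq C\delta_m\mu_m\to0$, we have $\cN(u')=0$.
\end{proof}

\section{Construction of the harmonic maps}\label{construction}

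It remains to solve~\eqref{sub} near $u=\Id$. We deform the structure by a small element of $\cA$ which rotates rapidly. In odd dimensions, the rotation takes place along $\xi$. In even dimensions, it follows the gradient of a Morse function, and a second rotation takes over near the critical points.

\begin{lemma}\label{profiles}
Let $d=5$ or $d\geq7$. There are one-forms $k_1,k_2$, compact sets $M_1,M_2\subset M$, constants $c,C>0$ and, for all large $\lambda$, sections $W_l$ of $\cA$ supported in $M_l$ ($l=1,2$), such that:
\begin{enumerate}
\item[(a)] $W_lk_l=0$ and $c\leq|W_1|+|W_2|\leq C$;
\item[(b)] $\nabla W_l=\lambda k_l\otimes\theta W_l+o(\lambda)$ and $\nabla^2W_l=-\lambda^2k_l\otimes k_l\otimes W_l+o(\lambda^2)$, uniformly;
\item[(c)] $k_1\neq0$ on $M_1$ and $|k_2|>3|k_1|$ on $M_2$;
\item[(d)] $(k_1\wedge W_1X)_\m$ is orthogonal to $(k_2\wedge W_2Y)_\m$, for all $X$ and $Y$.
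\end{enumerate}
When $d$ is odd, we can take $k_1=\eta$, $M_1=M$ and $M_2=\emptyset$.
\end{lemma}

\begin{proof}
\emph{Odd dimensions.} The connection $\nabla^\lambda=\nabla-\lambda\eta\otimes\theta$ on $\cA$ is unitary. Measured in the metric $\lambda g$, its curvature is bounded, with its derivatives, independently of $\lambda$. On balls of radius two for this metric, radial parallel transport therefore gives orthonormal frames with bounded derivatives. Cover $M$ by unit balls, divided into a bounded number of families, in each of which the doubled balls are disjoint.

We treat the families in turn, starting from $W=0$ and $c_0=1$. Suppose that $|W|\geq c_m$ on the balls of the first $m$ families. For each ball $O$ of the next one, we add a section $\chi w$, where $\chi$ is a standard cut-off, equal to one on $O$ and supported in its double, and $w$ is constant in the frame, with $|w|\leq c_m/2$. All sections obtained in this way have two bounded derivatives. The rank $n(n+1)$ of $\cA$ exceeds $d=2n+1$, so the $t$-neighbourhood of the Lipschitz image $-W(O)$ has volume at most $C't$, for $t\leq1$. For a small $c_{m+1}\leq c_m/2$, independent of $\lambda$, we can thus choose $w$ with $|W+w|\geq c_{m+1}$ on $O$. The same lower bound persists on the earlier balls.

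The final section $W_1$ satisfies (a). In the metric $g$, we have $\nabla^\lambda W_1=O(\lambda^{1/2})$ and $(\nabla^\lambda)^2W_1=O(\lambda)$, which gives (b).

\emph{Even dimensions.} Here $n\geq4$. Write $\C^n=\C^2\oplus F$ and $k=(k',k'')$. We first construct a smooth nowhere zero map $k\mapsto A(k)\in\cA$ on the unit sphere, such that $A(k)k=0$ and $A(k)$ has its range in $\C k'\oplus F$.

Over the unit sphere of $F$, of dimension $2n-5$, consider the bundle of elements of $\cA$ with range in $F\cap(\C k'')^\perp$. It has a nowhere zero section $A_0$: for $n\geq5$ its rank $(n-3)(n-2)$ exceeds $2n-5$, and for $n=4$ it is a complex line bundle over $\mathbb S^3$. Extend $A_0$ radially to $|k''|\geq\frac12$. Then extend it to all $k''$ as a nowhere zero element of $\cA$ with range in $F$, which is possible since $(n-2)(n-1)>2n-4$. For $k'\neq0$, let $I_k\colon F\to\C^n$ be the complex linear injection which adds to a vector the multiple of $k'$ making it orthogonal to $\C k$. Then $A(k)=I_kA_0(k'')I_k^*$ equals $A_0(k'')$ for $|k''|\geq\frac12$, so it extends to the whole sphere and has the required properties.

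Let $\phi_1$ be a Morse function and $k_1=d\phi_1$. Around its critical points, choose disjoint closed balls, with union $M_2$, and a function $\phi_2$ such that $k_2=d\phi_2$ satisfies (c). Near $M_2$, trivialize $TM$ by a unitary frame whose first vector is parallel to $k_2$. Let $A_2$ be a section of $\cA$ supported in $M_2$, with range in the second coordinate line, which is non-zero on smaller closed balls around the critical points. Near $M_2$, put $A_1=\chi A(k_1/|k_1|)$, where $\chi$ vanishes near the critical points and equals one outside the smaller balls. The bundle $\{A\in\cA:Ak_1=0\}$ has rank $n(n-1)>d$, so $A_1$ extends without zeros to the rest of $M$. Let $M_1$ be its support.

The sections $W_l=e^{\lambda\phi_lJ}A_l$ satisfy (a) and (b). For (d), identify $\m$ with $\Lambda^2_\C\C^n$, so that $(a\wedge b)_\m$ becomes the complex exterior product. Then $(k_2\wedge W_2Y)_\m$ lies in $\Lambda^2_\C\C^2$. On the other hand, $(k_1\wedge W_1X)_\m$ has no component in this line, because the projections of its two factors on $\C^2$ are complex dependent.
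\end{proof}

These rotating sections solve the harmonic map equations, up to a small defect.

\begin{lemma}\label{approx}
Let $\kappa>0$ be small, $\eps=1/(\kappa\lambda)$ and $z=(0,\Id,\sum_lk_l\otimes\theta W_l)$. There are a smooth automorphism $u$ and a smooth defect $e$ such that
$$\cN(u)=\cL e,\qquad |ju-z|+|e|\leq C\kappa+o(1),$$
where $C$ is independent of $\kappa$ and $\lambda$, and $o(1)$ tends uniformly to zero as $\lambda\to\infty$, with $\kappa$ fixed.
\end{lemma}

\begin{proof}
The torus acts on $\cA\oplus\cA$ by $W_l\mapsto e^{s_l\theta}W_l$, preserving (a) and (d). Let $\partial=\sum_lk_l\otimes\partial/\partial s_l$, and let $\partial\,\cdot$ denote the associated divergence. By (b), any smooth tensor-valued function $\Theta$ on $\cA\oplus\cA$, evaluated on $(W_1,W_2)$, satisfies
\begin{equation}\label{chain}
D\Theta=\kappa^{-1}\partial\Theta+o(1),\qquad D^2\Theta=\kappa^{-2}\partial\partial\Theta+o(1).
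\end{equation}
Suppose that $\Theta$ is a polynomial of degree at most three. On its Fourier component of weight $(m_1,m_2)\neq0$, the operator $\partial$ acts as $ik\otimes$, where $k=m_1k_1+m_2k_2$. Along $(W_1,W_2)$, this component is supported in $M_2$ if $m_2\neq0$, and in $M_1$ otherwise. By (c), $k$ does not vanish there, so we may divide by $|k|$.

Let $U=W_1+W_2$, so that $z=(0,\Id,\partial U)$. The torsion at $z$ is $T=T^1+T^2$, with $T^l_X=(k_l\wedge\theta W_lX)_\m$. By (a) and (d), $T^l_{k_l}=0$ and $\la T_a,T_b\ra$ is the matrix of a constant multiple of $\sum_l|k_l|^2W_l^2$, which is invariant under the torus. Therefore
\begin{equation}\label{lead}
\partial\cdot P(z)=0 .
\end{equation}
Moreover, $Q(z)$ has zero average over the torus. Indeed, its $TM$-component is homogeneous of degree three in $(W_1,W_2)$. Its $\m$-component is quadratic, the mixed terms have zero average and, as in Lemma~\ref{mean}, the others are sums of brackets $[k_l\wedge y,(k_l\wedge y)_\m]$, with $y$ in the range of $W_l$. These vanish, because $\xi\wedge y\in\m$ when $d$ is odd, while $k_l\wedge y$ and $Jk_l\wedge Jy$ act in orthogonal planes when $d$ is even.

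Take $u=\Id+\kappa U+\kappa^2w$, with $w$ an $\m$-valued polynomial. By \eqref{chain} and \eqref{lead}, the $\m$-component of $\cN(u)$ is
$$\partial\cdot P^\m(0,\Id,\partial w)+\Big(\partial\cdot\big(\tfrac{\partial P^\m}{\partial u}(z)\,U\big)+Q^\m(z)\Big)+O(\kappa)+o(1).$$
The expression in large parentheses is a quadratic polynomial with zero average, and the first term multiplies each Fourier component of $w$ by $|k|^2$. We choose $w$ so that they cancel.

For the $TM$-component, note that $S(ju)-S(z)$ is a section of $G$ of size $O(\kappa)+o(1)$ and that $\Div S(z)=o(1)$, by~\eqref{lead}. Contraction with a non-zero covector maps $G$ onto $TM$, so we can write $Q^{TM}(z)=\partial\cdot\Theta$, with $\Theta$ a $G$-valued polynomial. Then $Q^{TM}(ju)=\Div(\kappa\Theta)+O(\kappa)+o(1)$, and collecting these terms gives $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first attach a defect $r_*$ to the sections of Lemma~\ref{approx}.

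When $d$ is odd, let $r_*=r_*(W_1)$. By Corollary~\ref{selection} and Equation~\eqref{chain}, $(z,r_*)\in\cC$ and $\cL r_*=o(1)$.

When $d$ is even, let
$$\Sigma_*=\big(1-\tfrac d2\big)E_a\otimes E_a,\qquad r_*=\big(\Sigma_*,(0,\Gamma\cdot\Sigma_*)\big).$$
Then $\cL r_*=0$, since $g_u$ is parallel for its Levi-Civita connection. This defect is a smooth function of $ju$, whose value at $z$ is $\iota_z(g,0,0)$. The torsion at $z$ satisfies $T_{Jy}=-JT_y$, and it is non-zero by (a), (c) and (d). As the $JW_l$ are symmetric, $T$ is orthogonal to the totally skew-symmetric elements of $T^*M\otimes\m$. So it is not one of them, that is, $v\not\equiv0$. By Proposition~\ref{hermitian}, $(z,\iota_z(g,0,0))\in\cC$.

In both cases, the pointwise conditions of Lemma~\ref{profiles} confine $(W_1,W_2)$ to a compact set, so the elements of $\cC$ just found lie in a compact subset of $\cC$, independent of $\kappa$ and $\lambda$. Let $\mathcal K\subset\cC$ be a compact neighbourhood of it, and fix $\delta\leq\delta_0$, as in Proposition~\ref{solve}. The defect
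$$r=r_*-(0,\cL r_*)-e/\delta$$
satisfies~\eqref{sub}. If we take first $\kappa$ small and then $\lambda$ large, $(ju,r)$ has its values in $\mathcal K$. We obtain a smooth $u'$ with $\cN(u')=0$ and
$$|u'-\Id|\leq C\kappa+2\delta^{1/8}.$$
By Lemma~\ref{form}, $\sigma_{u'}$ is a harmonic map. Since $\delta$ and $\kappa$ can be arbitrarily small, the theorem follows, and the segment from $\Id$ to $u'$ provides a homotopy with the given structure.
\end{proof}

\end{document}
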